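\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Analyticity of symmetric semigroups with values in nonreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=(v_1,\ell^\infty)_{\theta,q}$, $0<\theta<1<q<\infty$, be one of the nonreflexive spaces of Pisier and Xu. We prove that every symmetric contraction semigroup is bounded analytic on $L^r(\Omega;X)$, $1<r<\infty$. Hence this property does not force superreflexivity, and Pisier's analyticity conjecture holds on the whole Pisier--Xu scale. The same is true when $v_1$ is replaced by the functions of bounded variation on any weighted graph. The proof constructs, by means of minimal cuts, a norm in which the centering operator has norm less than $2$. We apply the method to maximal truncations and to random walks on groups acting on the line.
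\end{abstract}

\maketitle

\section{Introduction}

Many regularity questions about a function $f$ can be turned into questions about the size of the time derivative of its evolution $T_tf$ under a semigroup. The basic estimate behind this procedure is analyticity. Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. A \textit{symmetric contraction semigroup} is a strongly continuous semigroup $\{T_t\}_{t\geq0}$ of selfadjoint operators on $L^2(\Omega)$ that are contractions for the norms of $L^1(\Omega)$ and $L^\infty(\Omega)$. Symmetric Markov semigroups are the main examples. By a theorem of E. M. Stein \cite{Stein}, these semigroups are bounded analytic on $L^r(\Omega)$, $1<r<\infty$. That is, they have a bounded holomorphic extension to a sector around the positive axis or, equivalently,
$$\norm{t\partial_tT_tf}_{L^r(\Omega)}\leq C\norm{f}_{L^r(\Omega)},\qquad t>0.$$

Now let $X$ be a complex Banach space. The operators $T_t$ extend to a strongly continuous semigroup of contractions on $L^r(\Omega;X)$, see \cite[Section~2.1]{HNVW}. We say that $X$ has \textit{property} (A) if
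\begin{equation}\label{analytic}
\norm{t\partial_tT_tf}_{L^r(\Omega;X)}\leq C\norm{f}_{L^r(\Omega;X)},\qquad t>0,
\end{equation}
for every symmetric contraction semigroup and every $1<r<\infty$.

The study of \eqref{analytic} goes back to G. Pisier \cite{Pisier}, who placed it between two geometric conditions:
\begin{equation}\label{chain}
X\text{ is superreflexive}\quad\Longrightarrow\quad X\text{ has property (A)}\quad\Longrightarrow\quad X\text{ is }K\text{-convex}.
\end{equation}
Here superreflexive means that $X$ has an equivalent uniformly convex norm, and $K$-convex means that $X$ does not contain the spaces $\ell^1_n$ uniformly. For the first implication see \cite[Remark~1.8]{Pisier} and Q. Xu \cite{Xu20}, where the Markov case is treated, and also Section \ref{Section:Semigroups} below. Pisier proved that $K$-convexity suffices for symmetric convolution semigroups of probability measures on abelian groups, and he conjectured that it always suffices, see \cite[p.~17]{PisierSem} and \cite[Problem~11]{Xu15}. C. Arhancet \cite{Arhancet} obtained further cases for semigroups of Fourier and Schur multipliers.

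The two ends of \eqref{chain} are different, because R. C. James \cite{James74,James78} constructed $K$-convex spaces that are not reflexive. To our knowledge, however, property (A) has not been established for any space that is not superreflexive. Moreover, several neighboring properties are known to force superreflexivity. This is the case for the Littlewood--Paley--Stein inequalities \cite{MTX} and, by two recent results, for nontrivial Markov type \cite{OpenAI} and for the vector-valued Stein inequality \cite{vanNeerven}. In this paper we settle the corresponding question for analyticity: \textbf{property (A) does not imply superreflexivity, nor even reflexivity}.

The spaces that we use are the following.

\begin{defn}[Interpolation spaces of a graph]\label{def:spaces}
A \textit{graph} $\Gamma$ consists of a finite or countable set $V$, a root $o\in V$ and symmetric weights $w(i,j)\geq0$ such that the pairs with $w(i,j)>0$ connect $V$. Among the functions $u$ on $V$ with $u(o)=0$, let $\ell^\infty$ be the space of the bounded ones, and let $BV$ be the space of those for which
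$$\norm{u}_{BV}=\sum_{\{i,j\}}w(i,j)\abs{u(i)-u(j)}<\infty.$$
For $0<\theta<1$ and $1\leq q\leq\infty$ we put $X_{\theta,q}(\Gamma)=(BV,\ell^\infty)_{\theta,q}$. Thus
$$\norm{u}_{X_{\theta,q}(\Gamma)}=\big\|t^{-\theta}K(t,u)\big\|_{L^q(dt/t)},\qquad K(t,u)=\inf_{u=u_0+u_1}\big(\norm{u_0}_{BV}+t\norm{u_1}_\infty\big).$$
If $\Gamma$ is the path $0,1,2,\ldots$, with unit weights and root $0$, then $BV$ is the sequence space $v_1$ and we just write $X_{\theta,q}$.
\end{defn}

The spaces $X_{\theta,q}$ were studied by Pisier and Xu \cite{Pisier-Xu}. They are not reflexive, they are $K$-convex for $1<q<\infty$, and they have type $2$ if $\theta>1/2$ and $2\leq q<\infty$. This makes them the natural test for Pisier's conjecture beyond the superreflexive class. Our main theorem contains the solution for these spaces and two scalar applications.

\begin{thm}\label{Thm:Semigroups}
Let $0<\theta<1$ and $1<q,r<\infty$, and let $\{T_t\}$ be a symmetric contraction semigroup on $(\Omega,\mu)$.
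\begin{enumerate}[(a)]
\item For every graph $\Gamma$, the semigroup is bounded analytic on $L^r(\Omega;X_{\theta,q}(\Gamma))$, and \eqref{analytic} holds with a constant that depends only on $\theta$, $q$ and $r$. In particular, the nonreflexive spaces $X_{\theta,q}$ have property \textup{(A)}.
\item For all measurable sets $E_1\subset E_2\subset\cdots\subset E_N$ and all $f\in L^r(\Omega)$,
$$\Big\|\max_{1\leq k\leq N}\abs{t\partial_tT_t(f\one_{E_k})}\Big\|_{L^r(\Omega)}\leq C_r\norm{f}_{L^r(\Omega)},\qquad t>0,$$
where $C_r$ depends only on $r$.
\item Let $H$ be a countable group of increasing bijections of $\Real$, let $\nu$ be a symmetric probability measure on $H$, and let $\nu_t=e^{-t}\sum_{k\geq0}t^k\nu^{*k}/k!$. Then, with an absolute constant $C$,
$$\abs{\partial_t\,\nu_t\{h\in H:h(a)\leq b\}}\leq\frac Ct,\qquad a,b\in\Real,~t>0.$$
\end{enumerate}
\end{thm}

The proof rests on a renorming. For a normed space $X$ and $1<r<\infty$, let $\kappa_r(X)$ be the least $\kappa\geq1$ such that
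\begin{equation}\label{centering}
\big(\E\norm{\xi-\E\xi}^r\big)^{1/r}\leq\kappa\big(\E\norm{\xi}^r\big)^{1/r}
\end{equation}
for all $X$-valued random vectors $\xi$ taking finitely many values. The triangle inequality gives $\kappa_r(X)\leq2$. Uniform convexity gives $\kappa_r(X)<2$, and this is the only use that Pisier's argument makes of it. Our second result shows that the strict inequality can hold when no uniformly convex norm is available.

\begin{thm}\label{Thm:Centering}
Let $0<\theta<1$ and $1<q<\infty$. For every graph $\Gamma$, the space $X_{\theta,q}(\Gamma)$ has an equivalent norm for which $\kappa_r\leq\kappa(\theta,q,r)<2$ for all $1<r<\infty$. The constants of the equivalence depend only on $\theta$ and $q$.
\end{thm}

Let us comment on these statements. In Theorem \ref{Thm:Semigroups}\textit{(b)} the point is that the constant is independent of $N$. For a general bounded operator on $L^2$ a factor $\log N$ is unavoidable \cite{Kwapien-Pelczynski}, and the lemma of Christ and Kiselev \cite{Christ-Kiselev} removes it only for operators from $L^r$ to $L^s$ with $s>r$. For groups of translations, estimates like \textit{(c)} belong to the theory of T. V. Arak \cite{Arak}, see also \cite{Arak-Zaitsev}, which relies on Fourier analysis. Here $H$ need not be commutative or amenable. We do not address Pisier's conjecture for general $K$-convex spaces, and we do not consider discrete time.

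The extreme values of $q$ have to be excluded.

\begin{thm}[Cases $q=1$ and $q=\infty$]\label{Thm:Extreme}
Let $0<\theta<1$ and $q\in\{1,\infty\}$. Then $X_{\theta,q}$ is not $K$-convex and does not have property \textup{(A)}. Consequently, for $1\leq q\leq\infty$, the space $X_{\theta,q}$ has property \textup{(A)} if and only if it is $K$-convex.
\end{thm}

The passage from \eqref{centering} to analyticity follows Pisier \cite{Pisier}, and it uses the criterion of T. Kato \cite{Kato} and A. Beurling \cite{Beurling}. The new part is the proof of Theorem \ref{Thm:Centering}. We write the dual norm as an integral of minimal cut problems, so that norming functionals become subsets of $V$. Norming functionals are far from unique, but sets can be joined and intersected. If \eqref{centering} were nearly an equality with $\kappa=2$, then these operations, applied to independent copies of $\xi$, would produce almost optimal sets with a very short boundary. This turns out to be incompatible with the homogeneity of the norm.

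Section \ref{Section:Semigroups} derives Theorem \ref{Thm:Semigroups} from the centering inequalities. Section \ref{Section:Cuts} contains the estimates on cuts, the main one being Proposition \ref{Prop:key}. In Section \ref{Section:Norm} we build the norm and identify its dual. Theorems \ref{Thm:Centering} and \ref{Thm:Extreme} are proved in Section \ref{Section:Proofs}.

Scalars are complex unless we say that they are real. We write $p'$ for the exponent conjugate to $p$. The standard facts about interpolation that we need are in \cite{Bergh-Lofstrom}; the constants in the duality and reiteration theorems depend only on the parameters, and not on the couple.

\section{Analyticity of the semigroups}\label{Section:Semigroups}

We begin with two lemmas. The first is Kato's criterion \cite{Kato}, with a record of the constants.

\begin{lem}\label{Lem:Kato}
Let $T_t=e^{-tA}$ be a strongly continuous semigroup of contractions on a Banach space. If $\norm{I-T_t}\leq\kappa<2$ for all $t>0$, then the semigroup is bounded analytic and $\norm{t\partial_tT_t}\leq C_\kappa$, where $C_\kappa$ depends only on $\kappa$.
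\end{lem}

\begin{proof}
The operator $I+T_t=2I-(I-T_t)$ has an inverse of norm at most $(2-\kappa)^{-1}$. For real $s\neq0$ and $t=\pi/\abs{s}$ we have
$$(A-is)\int_0^te^{is\tau}T_\tau~d\tau=I+T_t,$$
and the factors commute on the domain of $A$. Hence $\norm{(A-is)^{-1}}\leq\pi(2-\kappa)^{-1}\abs{s}^{-1}$. We also have $\norm{(\lambda+A)^{-1}}\leq1/\operatorname{Re}\lambda$ for $\operatorname{Re}\lambda>0$. By Neumann series, $\lambda(\lambda+A)^{-1}$ is bounded on a sector $\abs{\arg\lambda}<\pi/2+\delta$, where $\delta>0$ and the bound depend only on $\kappa$. The usual contour integral for $T_t$ gives the conclusion, see \cite[Theorem~II.4.6]{Engel-Nagel}.
\end{proof}

The second lemma is a version of the dilation argument in \cite[Remark~1.8]{Pisier} and \cite{Xu20}. To dispense with positivity we use unimodular factors, as in \cite{Haase}.

\begin{lem}\label{Lem:dilation}
Let $X$ be a Banach space and $1<r<\infty$. Every symmetric contraction semigroup satisfies $\norm{I-T_t}\leq\kappa_r(X)$ on $L^r(\Omega;X)$, for all $t>0$.
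\end{lem}

\begin{proof}
Put $\kappa=\kappa_r(X)$. Let $\Omega_1,\ldots,\Omega_n$ be disjoint sets with measures $0<\mu_i<\infty$, and let $Q$ be the averaging projection onto the span of their indicators. Set $S=QT_{t/2}Q$. As the family of sets is refined and enlarged, $Q\to I$ strongly on $L^r(\Omega)$. Hence $S^2f\to T_tf$ for every simple function $f\in L^r(\Omega;X)$. It is therefore enough to estimate $f-S^2f$ when $f=\sum_if_i\one_{\Omega_i}$.

We have $(Sf)_j=\mu_j^{-1}\sum_im_{ji}f_i$, where $m_{ji}=\int_{\Omega_j}T_{t/2}\one_{\Omega_i}\,d\mu$. Selfadjointness and contractivity on $L^\infty$ give
$$m_{ij}=\overline{m_{ji}},\qquad\delta_j:=\mu_j-\sum_i\abs{m_{ji}}\geq0.$$
Write $m_{ji}=\lambda_{ji}\abs{m_{ji}}$ with $\abs{\lambda_{ji}}=1$. Let $\xi_j$ be a random vector that equals $\lambda_{ji}f_i$ with probability $\abs{m_{ji}}/\mu_j$, and $0$ with the remaining probability. Then $\E\xi_j=(Sf)_j$, so
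$$\mu_i(f-S^2f)_i=\delta_if_i+\sum_j\abs{m_{ji}}\,\overline{\lambda_{ji}}\,(\lambda_{ji}f_i-\E\xi_j).$$
The weights $\delta_i$ and $\abs{m_{ji}}$ in this formula add up to $\mu_i$. By Jensen's inequality and \eqref{centering},
\begin{align*}
\sum_i\mu_i\norm{(f-S^2f)_i}^r&\leq\sum_i\delta_i\norm{f_i}^r+\sum_j\mu_j\,\E\norm{\xi_j-\E\xi_j}^r\\
&\leq\sum_i\delta_i\norm{f_i}^r+\kappa^r\sum_{i,j}\abs{m_{ji}}\norm{f_i}^r\leq\kappa^r\sum_i\mu_i\norm{f_i}^r.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Semigroups}]
For \textit{(a)}, give $X_{\theta,q}(\Gamma)$ the norm of Theorem \ref{Thm:Centering} and apply Lemmas \ref{Lem:dilation} and \ref{Lem:Kato}. Let us also recall why $X_{\theta,q}$ is not reflexive. Since $\norm{u}_\infty\leq\norm{u}_{v_1}$, we have continuous inclusions
\begin{equation}\label{inclusions}
v_1\subset X_{\theta,q}\subset\ell^\infty.
\end{equation}
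Thus the sequence $e_k=\one_{[k,\infty)}$, $k\geq1$, is bounded in $X_{\theta,q}$. A weak cluster point would vanish at every coordinate, and so it would be $0$. But the limit along a free ultrafilter is a bounded functional that equals $1$ on every $e_k$.

For \textit{(b)}, take $X=X_{1/2,2}$, put $E_0=\emptyset$, and consider
$$F=\sum_{k=1}^Nf\one_{E_k\setminus E_{k-1}}\otimes e_k.$$
By \eqref{inclusions}, $\norm{F(\omega)}_X\leq C\abs{f(\omega)}$. For $1\leq k\leq N$, the $k$th coordinate of $t\partial_tT_tF$ is $t\partial_tT_t(f\one_{E_k})$. The estimate follows from \textit{(a)} and the second inclusion in \eqref{inclusions}.

For \textit{(c)} we use the space $Y$ of Proposition \ref{Prop:line} below. It is a completion of the finitely supported measures of total mass zero on $\Real$, the group $H$ acts on it by isometries $\pi(h)$, and $\kappa:=\kappa_2(Y)<2$. The operators
$$\pi(\nu_t)=\sum_h\nu_t(h)\pi(h)=e^{t(\pi(\nu)-I)}$$
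form a semigroup of contractions. Fix $x\in Y$. Let $h$ be a random element with law $\nu_{t/2}$ and put $\xi=\pi(h)x$. As $\nu_{t/2}$ is symmetric,
$$x-\pi(\nu_t)x=\E\big[\pi(h^{-1})(\xi-\E\xi)\big].$$
By approximation, \eqref{centering} holds for the bounded, countably valued vector $\xi$. Therefore $\norm{x-\pi(\nu_t)x}\leq\kappa\norm{x}$, and Lemma \ref{Lem:Kato} gives $\norm{t\partial_t\pi(\nu_t)}\leq C$. Apply this to $x=\delta_a-\delta_{a'}$ and evaluate on $(-\infty,b]$. By Proposition \ref{Prop:line},
$$\big|(\partial_t\nu_t)\{h:h(a)\leq b\}-(\partial_t\nu_t)\{h:h(a')\leq b\}\big|\leq C/t.$$
The signed measure $\partial_t\nu_t=\nu*\nu_t-\nu_t$ is finite, and $h(a')\to\infty$ as $a'\to\infty$ for each $h$. So the second term tends to $0$, and \textit{(c)} follows.
\end{proof}

\section{Estimates on cuts}\label{Section:Cuts}

In this section the graph is finite and the scalars are real. Let $\M$ be the space of all $x\in\Real^V$ with $\sum_ix_i=0$. For $A\subset V$ we write $A^c=V\setminus A$ and
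$$x(A)=\sum_{i\in A}x_i,\qquad\Per(A)=\sum_{i\in A,\,j\notin A}w(i,j).$$
For $c>0$ define
$$J_c(x,A)=x(A)-c\Per(A),\qquad G_c(x)=\max_{A\subset V}J_c(x,A),\qquad d_c(x,A)=G_c(x)-J_c(x,A).$$
We call $d_c(x,A)\geq0$ the \textit{defect} of $A$. This minimal cut problem, and the use of submodularity to compare its solutions, are familiar from total variation minimization, see for instance \cite{Chambolle}. On a path, $G_c$ is a variant of the truncated variation \cite{Lochowski} of the partial sums of $x$, and it is closely related to the $K$-functional computed in \cite{Bergh-Peetre}.

\begin{lem}\label{Lem:basic}
Let $x\in\M$, $c>0$ and $A,B\subset V$.
\begin{enumerate}[(a)]
\item $J_c(-x,A)=J_c(x,A^c)$. The function $G_c$ is nonnegative, convex and even, and $G_c(\lambda x)=\lambda G_{c/\lambda}(x)$ for $\lambda>0$.
\item $d_c(x,A\cup B)\leq d_c(x,A)+d_c(x,B)$.
\item $c\Per(A)\leq2G_{c/2}(x)+2d_c(x,A)$.
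\item $J_c(x,A)\leq G_{2c}(x)+c\Per(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \textit{(a)} follows from $x(V)=0$, $\Per(A)=\Per(A^c)$ and $J_c(x,\emptyset)=0$. Checking one edge at a time, we see that $\Per(A\cup B)+\Per(A\cap B)\leq\Per(A)+\Per(B)$. Hence
$$d_c(x,A\cup B)+d_c(x,A\cap B)\leq d_c(x,A)+d_c(x,B),$$
which gives \textit{(b)}. For \textit{(c)}, observe that
$$G_{c/2}(x)\geq J_{c/2}(x,A)=G_c(x)-d_c(x,A)+\tfrac c2\Per(A).$$
Finally, \textit{(d)} holds because $J_c(x,A)=J_{2c}(x,A)+c\Per(A)$.
\end{proof}

The next lemma concerns the points that belong to exactly one of several sets. If the sets are optimal, then the bound does not depend on how many sets there are.

\begin{lem}\label{Lem:exposed}
Let $x\in\M$, $c>0$ and $B_1,\ldots,B_R\subset V$, where $R\geq2$. Put $U_k=B_k\setminus\bigcup_{l\neq k}B_l$. Then
$$c\sum_{k=1}^R\Per(U_k)\leq4G_{c/2}(x)+2\sum_{k=1}^Rd_c(x,B_k).$$
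\end{lem}

\begin{proof}
For $1\leq l\leq R$, let $S_l$ be the set of vertices that lie in at least $l$ of the sets $B_k$, and put
$$Z=\sum_{k=1}^R\Per(B_k)-\sum_{l=1}^R\Per(S_l).$$
Since $\sum_l\one_{S_l}=\sum_k\one_{B_k}$, we have
\begin{equation}\label{sorting}
\sum_{l=1}^Rd_c(x,S_l)+cZ=\sum_{k=1}^Rd_c(x,B_k).
\end{equation}
We claim that
\begin{equation}\label{counting}
Z\geq0\qquad\hbox{and}\qquad\sum_{k=1}^R\Per(U_k)\leq\Per(S_1)+\Per(S_2)+Z.
\end{equation}
Fix an edge $\{i,j\}$, and let $\alpha=\{k:i\in B_k\}$ and $\beta=\{k:j\in B_k\}$. The edge contributes to $Z$ its weight multiplied by
$$z=\#(\alpha\triangle\beta)-\abs{\#\alpha-\#\beta}\geq0.$$
Note that $i\in U_k$ if and only if $\alpha=\{k\}$, and similarly for $j$. There are three cases.
\begin{itemize}
\item If $\alpha=\beta$, or if neither is a singleton, then no $U_k$ cuts the edge.
\item If exactly one of $\alpha,\beta$ is a singleton, then exactly one $U_k$ cuts the edge. The edge is then cut by $S_1$ if the other set is empty, and by $S_2$ if it is not.
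\item If $\alpha$ and $\beta$ are different singletons, then exactly two of the $U_k$ cut the edge, and $z=2$.
\end{itemize}
This proves \eqref{counting}. By Lemma \ref{Lem:basic}\textit{(c)},
$$c\sum_{k=1}^R\Per(U_k)\leq4G_{c/2}(x)+2d_c(x,S_1)+2d_c(x,S_2)+cZ,$$
and we conclude with \eqref{sorting}.
\end{proof}

\begin{prop}\label{Prop:key}
Let $\xi$ be a random vector in $\M$ taking finitely many values. Put $m=\E\xi$ and $g(c)=\E G_c(\xi)$. Then, for every $c>0$ and every integer $R\geq2$,
\begin{equation}\label{key}
g(c)\leq g(2c)+\frac4R\,g(c/2)+(R+1)\big[2g(c)-\E G_{2c}(\xi-m)\big].
\end{equation}
\end{prop}

\begin{proof}
For each value of $\xi$ choose a set $B$ whose complement maximizes $J_{2c}(\xi-m,\cdot)$. By Lemma \ref{Lem:basic}\textit{(a)},
$$G_{2c}(\xi-m)=J_c(\xi,B^c)+J_c(-m,B^c)=J_c(\xi,B^c)+J_c(m,B).$$
So the bracket in \eqref{key} equals $D_1+D_2$, where
$$D_1=g(c)-\E J_c(\xi,B^c),\qquad D_2=g(c)-\E J_c(m,B).$$
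We have $D_1=\E d_c(\xi,B^c)\geq0$. By convexity, $G_s(m)\leq g(s)$ for all $s>0$, and therefore
\begin{equation}\label{D2}
0\leq\E d_c(m,B)\leq D_2.
\end{equation}
Let $(\xi_1,B_1),\ldots,(\xi_R,B_R)$ be independent copies of $(\xi,B)$, and define $U_k$ as in Lemma \ref{Lem:exposed}.

\medskip\noindent\textbf{Step 1.} We estimate the defect of $U_1^c$ for $\xi_1$. If $k\geq2$ then $B_k$ is independent of $\xi_1$. Since $J_c$ is affine in its first variable, $\E J_c(\xi_1,B_k)=\E J_c(m,B)$, that is, $\E d_c(\xi_1,B_k)=D_2$. Now
$$U_1^c=B_1^c\cup B_2\cup\cdots\cup B_R,$$
so Lemma \ref{Lem:basic}\textit{(b)} gives
\begin{equation}\label{step1}
g(c)-\E J_c(\xi_1,U_1^c)\leq D_1+(R-1)D_2.
\end{equation}

\noindent\textbf{Step 2.} We estimate its perimeter. The random sets $U_1,\ldots,U_R$ have the same distribution. Apply Lemma \ref{Lem:exposed} with $x=m$, take expectations and divide by $R$. By \eqref{D2},
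\begin{equation}\label{step2}
c\,\E\Per(U_1)\leq\frac4R\,g(c/2)+2D_2.
\end{equation}

\noindent\textbf{Step 3.} By Lemma \ref{Lem:basic}\textit{(d)}, $\E J_c(\xi_1,U_1^c)\leq g(2c)+c\,\E\Per(U_1)$. Together with \eqref{step1} and \eqref{step2}, this yields
$$g(c)\leq g(2c)+\frac4R\,g(c/2)+D_1+(R+1)D_2,$$
which implies \eqref{key}.
\end{proof}

\section{The cut norm: centering and duality}\label{Section:Norm}

We keep the setting of Section \ref{Section:Cuts}. For $1<p<\infty$ and $x\in\M$ define
$$\Phi_p(x)=\int_0^\infty G_c(x)\,c^{p-2}~dc.$$
The integral is finite. Indeed, $G_c(x)\leq\sum_i\abs{x_i}$, and $G_c(x)=0$ for large $c$ because the graph is connected. If $x\neq0$ then $G_c(x)>0$ for small $c$. By Lemma \ref{Lem:basic}\textit{(a)}, $\Phi_p$ is convex, even and homogeneous of degree $p$. Hence $\Phi_p^{1/p}$ is a norm. We denote the resulting real normed space by $\M_p$.

\begin{prop}\label{Prop:centering}
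Let $\eta=1-2^{1-p}$ and $R=\lceil2^{p+2}/\eta\rceil$. For every finite graph,
$$\kappa_p(\M_p)\leq\gamma_p:=2\left(1-\frac{\eta}{4(R+1)}\right)^{1/p}<2.$$
\end{prop}

\begin{proof}
Put $M=\E\Phi_p(\xi)$ and $M'=\E\Phi_p(\xi-\E\xi)$. Multiply \eqref{key} by $c^{p-2}$ and integrate over $(0,\infty)$. After changing variables we get
$$M\leq2^{1-p}M+\frac{2^{p+1}}R\,M+(R+1)\big(2M-2^{1-p}M'\big).$$
Since $2^{p+1}/R\leq\eta/2$, it follows that $\frac\eta2M\leq(R+1)(2M-2^{1-p}M')$. This says that $M'\leq\gamma_p^pM$.
\end{proof}

The pairing $\langle x,u\rangle=\sum_ix_iu(i)$ puts $\M$ in duality with the real functions on $V$ that vanish at the root.

\begin{prop}[Duality]\label{Prop:duality}
The dual norm of $\M_p$ is equivalent to the norm of $X_{1/p,p'}(\Gamma)$ on real functions, with constants that depend only on $p$. Moreover, $\kappa_{p'}(\M_p^*)\leq\gamma_p$.
\end{prop}

\begin{proof}
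Fix $x\in\M$. By the duality between sums and intersections, the $K$-functional of $x$ for the couple $((\ell^\infty)^*,BV^*)$ is
$$k(t)=\max\{\langle x,v\rangle:\norm{v}_\infty\leq1,~\norm{v}_{BV}\leq t\}.$$
This function is concave, nondecreasing and bounded, and $k(0+)=0$. Hence
$$L(c):=\max_{\norm{v}_\infty\leq1}\big(\langle x,v\rangle-c\norm{v}_{BV}\big)=\sup_{t\geq0}\big(k(t)-ct\big)=\int_0^\infty(k'(t)-c)_+~dt.$$
Taking $v=\one_A-\one_A(o)$ we see that $G_c(x)\leq L(c)$. On the other hand, if $\norm{v}_\infty\leq1$ then the coarea formula and $x(V)=0$ give
$$\langle x,v\rangle-c\norm{v}_{BV}=\int_{-1}^1J_c(x,\{v>s\})~ds\leq2G_c(x).$$
So $G_c(x)\leq L(c)\leq2G_c(x)$. Integrating in $c$,
$$\Phi_p(x)\leq\frac1{p(p-1)}\int_0^\infty k'(t)^p~dt\leq2\Phi_p(x).$$
By concavity and Hardy's inequality,
$$\int_0^\infty k'(t)^p~dt\leq\int_0^\infty\Big(\frac{k(t)}t\Big)^p~dt\leq(p')^p\int_0^\infty k'(t)^p~dt.$$
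The middle integral is the $p$th power of the norm of $x$ in
$$((\ell^\infty)^*,BV^*)_{1/p',p}=(BV^*,(\ell^\infty)^*)_{1/p,p}.$$
By the duality theorem \cite[Theorem~3.7.1]{Bergh-Lofstrom}, this space is the dual of $(BV,\ell^\infty)_{1/p,p'}$, with equivalent norms. This proves the first assertion.

On a finite probability space, the adjoint of $I-\E$ on $L^p(\M_p)$ is $I-\E$ on $L^{p'}(\M_p^*)$. The second assertion therefore follows from Proposition \ref{Prop:centering}.
\end{proof}

To change the scalars and the exponents we use the following stability properties.

\begin{lem}\label{Lem:stability}
Let $1<q<\infty$ and $1\leq\kappa<2$.
\begin{enumerate}[(i)]
\item Let $X$ be a real normed space with $\kappa_q(X)\leq\kappa$. Give $X+iX$ the complex norm
$$N(z)=\left(\frac1{2\pi}\int_0^{2\pi}\norm{\operatorname{Re}(e^{i\varphi}z)}^q~d\varphi\right)^{1/q}.$$
Then $\frac12\max\{\norm{a},\norm{b}\}\leq N(a+ib)\leq\norm{a}+\norm{b}$, and $\kappa_q(X+iX)\leq\kappa$.
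\item Let $X$ be a complex Banach space with $\kappa_q(X)\leq\kappa$. For every $1<r<\infty$, $\kappa_r(X)$ is bounded by a number less than $2$ that depends only on $\kappa$, $q$ and $r$.
\item Let $(X_0,X_1)$ be a Banach couple with $\kappa_q(X_0),\kappa_q(X_1)\leq\kappa$, and let $0<\sigma<1$. Then $(X_0,X_1)_{\sigma,q}$ has a norm, equivalent to the usual one within a factor $2$, for which $\kappa_q\leq\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
In \textit{(i)}, the upper bound for $N$ is clear. The lower bound follows from the formula $a=\frac1\pi\int_0^{2\pi}\cos\varphi\,\operatorname{Re}(e^{i\varphi}z)\,d\varphi$, where $z=a+ib$, and from the analogous formula for $b$. For the last claim, apply \eqref{centering} to $\operatorname{Re}(e^{i\varphi}\xi)$ and integrate in $\varphi$.

For \textit{(ii)}, the operator $I-\E$ has norm at most $2$ on $L^1(X)$ and on $L^\infty(X)$. Complex interpolation between $L^q(X)$ and one of these spaces gives $\kappa_r(X)\leq\kappa^{s}2^{1-s}$, where $0<s\leq1$ depends only on $q$ and $r$.

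For \textit{(iii)}, replace the $K$-functional by
$$K_q(t,x)=\inf_{x=x_0+x_1}\big(\norm{x_0}_{X_0}^q+t^q\norm{x_1}_{X_1}^q\big)^{1/q}.$$
Fix $t$ and decompose each value of $\xi$ almost optimally, so that $\xi=\xi_0+\xi_1$. Applying \eqref{centering} to $\xi_0$ and $\xi_1$ we obtain $\E K_q(t,\xi-\E\xi)^q\leq\kappa^q\,\E K_q(t,\xi)^q$. Now integrate against $t^{-\sigma q-1}\,dt$.
\end{proof}

We finish this section with the invariant space that was used for Theorem \ref{Thm:Semigroups}\textit{(c)}.

\begin{prop}\label{Prop:line}
The space of finitely supported complex measures of total mass zero on $\Real$ has a norm with the following properties.
\begin{enumerate}[(a)]
\item It is invariant under all increasing bijections of $\Real$.
\item $\norm{\delta_a-\delta_{a'}}\leq C$ and $\abs{x((-\infty,b])}\leq C\norm{x}$ for all $a,a',b\in\Real$ and all $x$, with an absolute constant $C$.
\item Its completion $Y$ satisfies $\kappa_2(Y)\leq\gamma_2<2$.
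\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{Lem:stability}\textit{(i)} it is enough to consider real measures. Given $x$, choose a finite set $V\subset\Real$ that contains its support, and join consecutive points of $V$ by edges of weight $1$. The number $G_c(x)$ does not depend on $V$. Indeed, restricting a set $A$ to a smaller $V$ does not increase its perimeter, and $A$ can be extended to a larger $V$ with the same perimeter. Neither operation changes $x(A)$.

Thus $\norm{x}=\Phi_2(x)^{1/2}$ is a well defined norm, and it satisfies \textit{(a)}. Any finite family of measures is supported on a common $V$, so Proposition \ref{Prop:centering} and density give \textit{(c)}. Finally, $G_c(\delta_a-\delta_{a'})\leq(1-c)_+$, and $G_c(x)\geq(\abs{x((-\infty,b])}-c)_+$ because a half-line has perimeter at most $1$. Integration in $c$ gives \textit{(b)}.
\end{proof}

\section{Proofs of Theorems \ref{Thm:Centering} and \ref{Thm:Extreme}}\label{Section:Proofs}

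For Theorem \ref{Thm:Centering} we first treat the diagonal case $1/q=1-\theta$, and then we obtain the other indices by reiteration. Theorem \ref{Thm:Extreme} is proved by a counterexample on the Cantor group.

\subsection{Proof of Theorem \ref{Thm:Centering}: the diagonal case}

Let $p=1/\theta$ and $q=p'$. Choose finite connected sets $V_1\subset V_2\subset\cdots$ that contain the root and have union $V$. Let $\Gamma_n$ be the graph induced on $V_n$, and let $K_n(t,u)$ be the $K$-functional of $u|_{V_n}$ on $\Gamma_n$. We claim that, for every function $u$ with $u(o)=0$,
\begin{equation}\label{exhaustion}
K_n(t,u)\uparrow K(t,u),\qquad t>0.
\end{equation}
Restriction decreases both norms, so $K_n\leq K_{n+1}\leq K$. Conversely, suppose that the limit is finite, and take optimal decompositions $u|_{V_n}=u_0^n+u_1^n$. The functions $u_1^n$ are uniformly bounded. Along a subsequence, $u_1^n$ and $u_0^n$ converge pointwise to functions $u_1$ and $u_0$ with $u=u_0+u_1$. By Fatou's lemma, $\norm{u_0}_{BV}+t\norm{u_1}_\infty\leq\lim_nK_n(t,u)$. This proves \eqref{exhaustion}.

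By monotone convergence, the norm of $u|_{V_n}$ in $X_{\theta,q}(\Gamma_n)$ increases to the norm of $u$ in $X_{\theta,q}(\Gamma)$. For real $u\in X_{\theta,q}(\Gamma)$, let $\abs{u}_n$ be the norm of $u|_{V_n}$ in the dual of the space $\M_p$ of $\Gamma_n$. Fix a free ultrafilter $\mathcal U$ and define
$$\abs{u}=\lim_{n,\mathcal U}\abs{u}_n.$$
By Proposition \ref{Prop:duality}, this is an equivalent norm on the real functions in $X_{\theta,q}(\Gamma)$, with constants that depend only on $p$. Each $\abs{\cdot}_n$ satisfies \eqref{centering} with $r=q$ and $\kappa=\gamma_p$. The inequality involves finitely many vectors, so it passes to the limit. Parts \textit{(i)} and \textit{(ii)} of Lemma \ref{Lem:stability} now give the theorem for complex scalars and for all $1<r<\infty$.

\subsection{Proof of Theorem \ref{Thm:Centering}: general indices}

Put $\theta_0=\theta/2$, $\theta_1=(1+\theta)/2$ and $q_j=1/(1-\theta_j)$. Then $\theta=(1-\theta)\theta_0+\theta\theta_1$. By the reiteration theorem \cite[Theorem~3.5.3]{Bergh-Lofstrom},
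$$X_{\theta,q}(\Gamma)=\big(X_{\theta_0,q_0}(\Gamma),X_{\theta_1,q_1}(\Gamma)\big)_{\theta,q},$$
with constants that depend only on $\theta$ and $q$. By the diagonal case, both spaces on the right can be renormed so that $\kappa_q\leq\kappa<2$, where $\kappa$ depends only on $\theta$ and $q$. Lemma \ref{Lem:stability}\textit{(iii)} gives the required norm on $X_{\theta,q}(\Gamma)$ for $r=q$. Lemma \ref{Lem:stability}\textit{(ii)} gives the estimate for the remaining values of $r$. \qed

\subsection{Proof of Theorem \ref{Thm:Extreme}}

The map $a\mapsto(a_1,0,a_2,0,\ldots)$ is bounded from $\ell^1$ to $v_1$ and on $\ell^\infty$. Its left inverse $u\mapsto(u(2n-1)-u(2n))_{n\geq1}$ is bounded from $v_1$ to $\ell^1$ and on $\ell^\infty$. Hence $X_{\theta,q}$ contains a copy of the Lorentz space $(\ell^1,\ell^\infty)_{\theta,q}=\ell^{p,q}$, where $1/p=1-\theta$. It is classical that $\ell^{p,q}$ contains a copy of $\ell^q$. So, for $q=1$ and for $q=\infty$, the space $X_{\theta,q}$ contains a copy of $\ell^1$, and it is not $K$-convex.

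The failure of (A) now follows from \eqref{chain}. We recall the argument. On $\Omega=\{-1,1\}^{\mathbb N}$, let $T_t$ be the symmetric Markov semigroup that multiplies the Walsh functions of degree $k$ by $e^{-tk}$. The spaces $L^1(\{-1,1\}^n)$, with normalized measure, embed uniformly into $X_{\theta,q}$. Define $f_n:\Omega\to L^1(\{-1,1\}^n)$ by $f_n(x)(y)=\prod_{j\leq n}(1+x_jy_j)$, so that $\norm{f_n(x)}=1$ for all $x$. Any holomorphic extension of the semigroup must satisfy $T_zf_n(x)(y)=\prod_{j\leq n}(1+e^{-z}x_jy_j)$. Consequently,
$$\norm{T_zf_n(x)}=\left(\frac{\abs{1+e^{-z}}+\abs{1-e^{-z}}}2\right)^n,$$
which tends to infinity with $n$ whenever $e^{-z}$ is not real. Thus the semigroup is not analytic on $L^r(\Omega;X_{\theta,q})$.

For $1<q<\infty$, the space $X_{\theta,q}$ has property (A) by Theorem \ref{Thm:Semigroups}\textit{(a)}, and so it is $K$-convex. This proves the last assertion. \qed

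\end{document}
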